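\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}[rem]{Example}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mes}{mes}

\begin{document}

\title{A short proof of the isoperimetric inequality for uniformly
log-concave measures and uniformly convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We deduce the isoperimetric inequality of E.~Milman and Sodin \cite{MS}
for uniformly log-concave measures from the Pr\'ekopa--Leindler
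inequality, using finitely many cuts by coordinate hyperplanes. The
proof covers every norm and every modulus of convexity, needs neither
localisation nor smoothness, and improves the constant to $1/2$. It
also gives the inequalities of \cite{MS} for uniformly convex bodies.
\end{abstract}

\section{Introduction}

Fix a normed space $V=(\RR^n,\|\cdot\|)$ and a probability measure
$\mu$ on it with a log-concave density $f=e^{-g}$. Following \cite{MS},
we quantify the convexity of $g$ by the requirement
\begin{equation}\label{ulc}
\frac{g(x)+g(y)}{2}-g\brac{\frac{x+y}{2}}\geq\delta(\norm{x-y})
\quad\text{whenever } g(x),g(y)<\infty .
\end{equation}
Here $\delta:[0,\infty)\to[0,\infty]$ is such that
\begin{equation}\label{mod}
t\mapsto\delta(t)/t\quad\text{is positive and non-decreasing on }(0,\infty).
\end{equation}
The function $\delta$ need not be convex, continuous or finite.

\begin{ex}\label{gauss}
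The standard Gaussian measure, and its normalised restriction to any
convex body, satisfy (\ref{ulc}) for the Euclidean norm with
$\delta(t)=t^2/8$.
\end{ex}

\setcounter{subsection}{-1}
\subsection{Conventions and Notation}

All sets and functions are Borel, distances and diameters are taken in
$\|\cdot\|$, and $\mes_n$ is the Lebesgue measure. For $A\subset\RR^n$
we put $A_\eps=\{x;\ \dist(x,A)<\eps\}$ and
\[
\mu^+(A)=\liminf_{\eps\downarrow0}\frac{\mu(A_\eps\setminus A)}{\eps},
\qquad \widetilde{\mu(A)}=\min(\mu(A),1-\mu(A)).
\]
The inverse of $\delta$ means
$\delta^{-1}(s)=\inf\{t>0;\ \delta(t)\geq s\}$. When
$\widetilde{\mu(A)}=0$, the lower bounds on $\mu^+(A)$ below are read
as $0$, so this case can be ignored.

\subsection{Isoperimetric inequalities}

For the norm and the modulus of Example~\ref{gauss}, Bakry and Ledoux
\cite{BakryLedoux} showed that (\ref{ulc}) implies the sharp Gaussian
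isoperimetric inequality. Bobkov \cite{BobkovLoc} found a proof by
localisation, and Milman and Sodin used that method to treat the
general case \cite[Theorem~1.1]{MS}.

\begin{thm*}[Milman -- Sodin]
Assume (\ref{ulc}) and (\ref{mod}). Then every $A\subset\RR^n$ satisfies
\begin{equation}\label{iso}
\mu^+(A)\geq C_\delta\,
\frac{a\log\frac1a}{\delta^{-1}\brac{\frac12\log\frac1a}},
\qquad a=\widetilde{\mu(A)},
\end{equation}
where
\[
C_\delta=\frac{e-1}{2e\max\brac{2\delta\brac{\int_0^\infty e^{-2\delta(t)}dt},1}} .
\]
\end{thm*}

Their proof uses the localisation lemma and the description of its
needles to pass to dimension one, and a theorem of Bobkov
\cite{BobkovHalf} to pass to half-lines. It ends with an analysis of
five cases. A variant in \cite[Subsection~2.3]{MS} shortens this last
stage, with a bound of a different form, and keeps both reductions.

We give a direct argument in $\RR^n$ which uses none of these steps.
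Since $C_\delta\leq\frac{e-1}{2e}<\frac12$, its conclusion contains the
theorem above.

\begin{thm}\label{main}
Assume (\ref{ulc}) and (\ref{mod}). Then (\ref{iso}) holds with $1/2$
in place of $C_\delta$.
\end{thm}

\begin{cor}
If (\ref{ulc}) holds with $\delta(t)=\alpha t^p$, where $\alpha>0$ and
$p\geq2$, then
\[
\mu^+(A)\geq\tfrac12(2\alpha)^{1/p}\,a\log^{1-1/p}\frac1a,
\qquad a=\widetilde{\mu(A)}.
\]
\end{cor}

The idea is to cut $A$ and its complement into small matching pieces,
and to move each piece along a segment to its partner in such a way
that the pieces never overlap. Every piece has to cross the boundary of
$A$, so the boundary is large unless the segments are long. But by
(\ref{ulc}), a piece on a long segment has a greatly increased measure
when it is half-way, and the total measure available is $1$.

\begin{rem}
In the Euclidean and Riemannian settings, bounds of the type
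(\ref{iso}), with other constants, also follow from E.~Milman's theorem
\cite{EMilman} that concentration implies isoperimetry under a
curvature assumption. That theorem rests on the regularity theory of
isoperimetric minimisers or, in Ledoux's proof \cite{Ledoux}, on
gradient estimates for diffusion semigroups. For a general norm we know
of no earlier proof of (\ref{iso}) that avoids localisation.
\end{rem}

\subsection{Application: Uniformly convex bodies}

Write $K$ for the unit ball of $V$ and $\lambda$ for the uniform
probability measure on $K$. Put
\[
\delta_V(t)=\inf\left\{1-\norm{\frac{x+y}{2}};\ x,y\in K,\ \norm{x-y}\geq t\right\},
\]
so that $\delta_V(t)=\infty$ for $t>2$. Uniform convexity of $V$ means
that $\delta_V$ is positive on $(0,\infty)$.

\begin{thm}\label{bodies}
If $V$ is uniformly convex, then every $A\subset\RR^n$ satisfies
\[
\lambda^+(A)\geq\frac18\,
\frac{a\log\frac1a}{\delta_V^{-1}\brac{\frac1{2n}\log\frac1a}},
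\qquad a=\widetilde{\lambda(A)}.
\]
\end{thm}

\begin{cor}\label{pbodies}
Let $\alpha>0$ and $p\geq2$, and suppose that
\begin{equation}\label{puc}
\frac{\|x\|^p+\|y\|^p}{2}-\norm{\frac{x+y}{2}}^p\geq\alpha\|x-y\|^p,
\qquad x,y\in\RR^n .
\end{equation}
Then, in the same notation,
$\lambda^+(A)\geq\frac1{10}(\alpha n)^{1/p}\,a\log^{1-1/p}\frac1a$.
\end{cor}

These are Theorems~1.6 and 1.3 of \cite{MS}, with numerical constants;
in the former, the constant of \cite{MS} involves $n$ and $\delta_V$.
Milman and Sodin obtain them from auxiliary uniformly log-concave
measures, by means of the Figiel--Pisier inequality and a Lipschitz
estimate for radial maps. We neither use nor reprove those two results:
Theorems~\ref{main} and \ref{bodies} are both special cases of
Proposition~\ref{key} below.

\subsection{Connection to transport and concentration}

The ingredients of the proof have the following sources. The parallel
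cuts of Lemma~\ref{cut} come from the Hadwiger--Ohmann proof \cite{HO}
of the Brunn--Minkowski inequality, and form a finite version of
Knothe's map \cite{Knothe}.

Step~1 is a continuous form of the canonical paths method of Jerrum and
Sinclair \cite{JS}. Transport with bounded intermediate densities was
used in this way to prove local Poincar\'e inequalities by Lott and
Villani \cite{LV}, von Renesse \cite{vR} and Rajala \cite{Rajala}. For
other inequalities between perimeter and transport distance, see Sagiv
and Steinerberger \cite{SS} and Cavalletti and Farinelli \cite{CF}. The
closest argument we know is due to Fernandez \cite{Fernandez}. He bounds
the $\ell_0$-boundary of a subset of a convex body by moving part of it
into its complement with the Brenier map, and gains a logarithm for
small sets from the growth of volume along the way. His bound involves
the dimension and the inner and outer radii of the body. Much earlier,
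Bobkov \cite{BobkovIso} derived from log-concavity a bound with the
factor $a\log\frac1a$, in terms of the radius of a ball of large
measure.

Step~2 is the midpoint argument by which concentration is derived from
the Pr\'ekopa--Leindler inequality in Maurey \cite{Maurey},
Arias-de-Reyna, Ball and Villa \cite{ABV}, and Bobkov and Ledoux
\cite{BobkovLedoux}. Our contribution is to run both steps on the same
finite family of pieces. The second step then controls exactly the
distances that appear in the first, and no radius enters.

\section{The Isoperimetric Inequality}

The only result we use without proof is the following
(\cite{Prekopa,Leindler}; see \cite{Gardner} for a short proof).

\begin{thm*}[Pr\'ekopa -- Leindler]
Let $0<t<1$, and let $u,v,w$ be non-negative integrable functions on
$\RR^n$ such that $w((1-t)x+ty)\geq u(x)^{1-t}v(y)^t$ for all $x,y$.
Then $\int w\geq\brac{\int u}^{1-t}\brac{\int v}^t$.
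\end{thm*}

\subsection{Reduction to small pieces}

\begin{lem}\label{cut}
Let $X,Y\subset\RR^n$ be compact sets of positive $\mu$-measure, and let
$\eta>0$. There exist finitely many pairs of compact sets $X_i\subset X$,
$Y_i\subset Y$ of diameter at most $\eta$, and weights $p_i>0$ with
$\sum p_i=1$, such that:
\begin{enumerate}
\item[(i)] $\mu(X_i)=p_i\,\mu(X)$ and $\mu(Y_i)=p_i\,\mu(Y)$;
\item[(ii)] for each $t\in[0,1]$, the sets $Z_i(t)=(1-t)X_i+tY_i$ have
pairwise intersections of Lebesgue measure zero.
\end{enumerate}
\end{lem}

\begin{proof}
The single pair $(X,Y)$ satisfies (i) and (ii). Any family with these
two properties can be refined along a coordinate hyperplane $\{x_k=s\}$
as follows. Since $\mu$ vanishes on hyperplanes, the intermediate value
theorem gives, for each $i$, a number $s_i$ with
\[
\frac{\mu(Y_i\cap\{x_k\leq s_i\})}{\mu(Y_i)}
=\frac{\mu(X_i\cap\{x_k\leq s\})}{\mu(X_i)}=:\theta_i .
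\]
Replace $(X_i,Y_i)$ by the pairs
\[
\big(X_i\cap\{x_k\leq s\},\,Y_i\cap\{x_k\leq s_i\}\big),\quad
\big(X_i\cap\{x_k\geq s\},\,Y_i\cap\{x_k\geq s_i\}\big),
\]
with weights $\theta_ip_i$ and $(1-\theta_i)p_i$, discarding a pair of
weight zero. This preserves (i). It preserves (ii) because the two new
Minkowski combinations lie in $Z_i(t)$, on opposite sides of the
hyperplane $\{x_k=(1-t)s+ts_i\}$.

Refine successively along the finitely many hyperplanes of a fine grid
in a cube containing $X$. Then all the $X_i$ have diameter at most
$\eta$. Now do the same with the roles of $X$ and $Y$ exchanged.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Condition (\ref{ulc}) is the case $h=f$ of condition (\ref{mid}) below.
Allowing a general $h$ does not change the proof, and will take care of
convex bodies.

\begin{prop}\label{key}
Let $\mu$ be a probability measure with a log-concave density $f$, and
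let $\delta$ satisfy (\ref{mod}). Suppose that $h:\RR^n\to[0,\infty]$
has a finite integral $M$, and that
\begin{equation}\label{mid}
h\brac{\frac{x+y}{2}}\geq e^{\delta(\norm{x-y})}\sqrt{f(x)f(y)}
\quad\text{whenever } f(x)f(y)>0 .
\end{equation}
If $a=\widetilde{\mu(A)}>0$, and $r>0$ satisfies
$2\delta(r)\geq\log(M/a)$, then
\[
\mu^+(A)\geq\frac{1}{2r}\,a\log\frac1a .
\]
\end{prop}

Theorem~\ref{main} follows on taking $h=f$, $M=1$, and letting $r$
decrease to $\delta^{-1}(\frac12\log\frac1a)$.

\begin{proof}
We may assume that $\mu^+(A)<\infty$, so that $\mu(A_\eps)\to\mu(A)$ as
$\eps\downarrow0$. For each small $\eps>0$ choose compact sets
$X\subset A$ and $Y\subset\RR^n\setminus A_\eps$ whose measures
$m_0=\mu(X)$ and $m_1=\mu(Y)$ are positive and satisfy
\[
m_0\to\mu(A),\qquad m_1\to1-\mu(A)\qquad\text{as }\eps\downarrow0 .
\]
Apply Lemma~\ref{cut} with $\eta=\eps^2$. Let $x_i\in X_i$ and
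$y_i\in Y_i$ realise the distance $d_i=\dist(X_i,Y_i)\geq\eps$.

\medskip
\noindent{\bf Step 1}: Every piece crosses $A_\eps\setminus A$.
\medskip

The function $\varphi_i(t)=\dist((1-t)x_i+ty_i,A)$ is $d_i$-Lipschitz,
with $\varphi_i(0)=0$ and $\varphi_i(1)\geq\eps$. Hence the set
\[
T_i=\{t\in(0,1);\ \eta<\varphi_i(t)<\eps-\eta\}
\]
has length at least $(\eps-2\eta)/d_i$. All points of $Z_i(t)$ are
within distance $\eta$ of $(1-t)x_i+ty_i$, so
$Z_i(t)\subset A_\eps\setminus A$ for $t\in T_i$.

The Pr\'ekopa--Leindler inequality with $u=f\mathbf 1_{X_i}$,
$v=f\mathbf 1_{Y_i}$ and $w=f\mathbf 1_{Z_i(t)}$ gives
\begin{equation}\label{logc}
\mu(Z_i(t))\geq p_i\,m_0^{1-t}m_1^t .
\end{equation}
By (ii), therefore,
$\mu(A_\eps\setminus A)\geq m_0^{1-t}m_1^t\sum_ip_i\mathbf 1_{T_i}(t)$
for every $t$. Divide by $m_0^{1-t}m_1^t$ and integrate:
\begin{equation}\label{cross}
\mu(A_\eps\setminus A)\int_0^1\frac{dt}{m_0^{1-t}m_1^t}
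\geq(\eps-2\eps^2)\sum_i\frac{p_i}{d_i}.
\end{equation}

\medskip
\noindent{\bf Step 2}: The distances $d_i$ are small on average.
\medskip

Since $\delta$ is non-decreasing, (\ref{mid}) allows us to use the
Pr\'ekopa--Leindler inequality with $t=1/2$, the same $u$ and $v$, and
$w=e^{-\delta(d_i)}h\mathbf 1_{Z_i(1/2)}$. Thus
\[
\int_{Z_i(1/2)}h\geq e^{\delta(d_i)}p_i\sqrt{m_0m_1}.
\]
(The same argument applies to any finite number below $\delta(d_i)$, so
$M<\infty$ rules out $\delta(d_i)=\infty$.) By (ii), the left-hand sides
add up to at most $M$. Jensen's inequality then gives
\begin{equation}\label{cost}
\sum_ip_i\,\delta(d_i)\leq\log\sum_ip_i\,e^{\delta(d_i)}
\leq\log\frac{M}{\sqrt{m_0m_1}} .
\end{equation}

\medskip
\noindent{\bf Step 3}: Combining the two estimates.
\medskip

Put $\ell=\log(M/a)$. Taking $x=y$ in (\ref{mid}) shows that $M\geq1$,
so $\ell>0$. For every $d>0$,
\[
\frac rd+\frac{\delta(d)}{2\ell}\geq1 .
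\]
This is clear for $d\leq r$. For $d>r$, (\ref{mod}) gives
$\delta(d)\geq\frac dr\delta(r)\geq\frac{d\ell}{2r}$, so the left-hand
side is at least $\frac rd+\frac d{4r}\geq1$. Averaging over the $d_i$
and using (\ref{cost}), we get
\[
\sum_i\frac{p_i}{d_i}\geq
\frac1r\brac{1-\frac1{2\ell}\log\frac{M}{\sqrt{m_0m_1}}}.
\]
Insert this in (\ref{cross}), divide by $\eps$, and let
$\eps\downarrow0$. Write $b=1-a$. Then $\sqrt{m_0m_1}\to\sqrt{ab}\geq a$,
and the integral in (\ref{cross}) is symmetric in $m_0$ and $m_1$, so
\[
\mu^+(A)\cdot J\geq\frac1{2r},\qquad\text{where}\quad
J=\int_0^1\frac{dt}{a^{1-t}b^t}.
\]
It remains to check that $1/J\geq a\log\frac1a$. If $a=1/2$, then $J=2$
and this is true. If $a<1/2$, then
\[
\frac1J=\frac{ab\log(b/a)}{b-a}
=a\log\frac1a+\frac{a^2b}{b-a}
\brac{\frac{-\log(1-b)}{b}-\frac{-\log(1-a)}{a}},
\]
and the last bracket is positive because
$-\log(1-s)/s=1+\frac s2+\frac{s^2}3+\cdots$ increases on $(0,1)$.
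\end{proof}

\begin{rem}
Convexity of $g$ need not be assumed separately from (\ref{ulc}). It was
used only for (\ref{logc}). Midpoint convexity gives (\ref{logc}) for
dyadic $t$, and hence for all $t$, since $t\mapsto\mu(Z_i(t))$ is upper
semicontinuous by the compactness of $X_i$ and $Y_i$.
\end{rem}

\section{Uniformly Convex Bodies}

\begin{proof}[Proof of Theorem~\ref{bodies}]
We first recall why $\delta_V$ satisfies (\ref{mod}), a classical fact
(cf.\ \cite[Section~1.e]{LT}). Given $x,y\in K$, write $(x+y)/2=sz$ with
$\|z\|=1$ and $0\leq s\leq1$. For $0<\theta\leq1$, the points
$\theta x+(1-\theta)z$ and $\theta y+(1-\theta)z$ belong to $K$, their
distance is $\theta\|x-y\|$, and their midpoint has norm
$1-\theta(1-s)$. Hence $\delta_V(\theta t)\leq\theta\,\delta_V(t)$.

Now let $f=\mathbf 1_K/\mes_n(K)$ and $h(x)=\|x\|^{-n/2}f(x)$, so that
\[
M=\int_0^1s^{-n/2}\,ns^{n-1}\,ds=2 .
\]
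For $x,y\in K$ we have
\[
\norm{\frac{x+y}2}\leq1-\delta_V(\|x-y\|)\leq e^{-\delta_V(\|x-y\|)},
\]
which gives (\ref{mid}) with $\delta=\frac n2\delta_V$. If
$\rho>\delta_V^{-1}(\frac1{2n}\log\frac1a)$, then
\[
2\delta(4\rho)\geq4n\,\delta_V(\rho)\geq2\log\frac1a\geq\log\frac2a .
\]
Proposition~\ref{key} with $r=4\rho$ yields
$\lambda^+(A)\geq\frac1{8\rho}\,a\log\frac1a$, and we let $\rho$
decrease to $\delta_V^{-1}(\frac1{2n}\log\frac1a)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{pbodies}]
For $x,y\in K$, (\ref{puc}) gives
\[
\norm{\frac{x+y}2}\leq\brac{1-\alpha\|x-y\|^p}^{1/p}
\leq1-\frac\alpha p\|x-y\|^p .
\]
Thus $\delta_V(t)\geq\alpha t^p/p$, and
\[
\delta_V^{-1}\brac{\frac1{2n}\log\frac1a}
\leq\brac{\frac p2}^{1/p}\brac{\frac1{\alpha n}\log\frac1a}^{1/p}.
\]
Since $(p/2)^{1/p}\leq e^{1/(2e)}<5/4$, the corollary follows from
Theorem~\ref{bodies}.
\end{proof}

\end{document}
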